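\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[T1]{fontenc}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title{On the Cahn--Hilliard equation with kinetic rate dependent\\
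dynamic boundary conditions and unrelated non-smooth potentials:\\
Well-posedness and optimal convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Cahn--Hilliard equation with a dynamic boundary condition involving a kinetic rate $1/L$ and a surface diffusion coefficient $\delta$. Lv and Wu proved well-posedness for non-smooth potentials under the assumption that the boundary potential dominates the bulk one. We remove this assumption for all $L\in[0,\infty]$ and $\delta\ge0$, keeping only an inclusion between the closed domains of the potentials, which cannot be dropped. The equations for both chemical potentials hold almost everywhere, even when $\delta=0$. For the logarithmic, double-obstacle and quartic bulk potentials, the solution has $H^2$ regularity for every admissible boundary potential. Next, we show that for these bulk potentials, and boundary potentials of the same kinds, the solution is a Lipschitz function of $(L/(1+L),\delta)$ up to the endpoints. This gives the optimal rates $O(\delta)$, $O(L)$ and $O(1/L)$ and covers the joint limits. For arbitrary maximal monotone graphs, the rate as $L\to\infty$ is $O(L^{-1/2})$, and an example shows that this exponent cannot be improved.
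\end{abstract}

\tableofcontents

\section{Introduction}
A binary mixture that separates inside a container also interacts with the wall. Diffuse interface models describe this by giving the wall its own free energy and its own evolution law. The resulting bulk--surface system contains two potentials and two parameters. We ask how the potentials must be related, and how fast the solution changes with the parameters.

\subsection{Model description}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain with connected boundary $\Gamma$ and outer normal $\mathbf n$. Fix $T>0$ and put $Q=\Omega\times(0,T)$, $\Sigma=\Gamma\times(0,T)$. Problem $(S_{L,\delta})$ is
\begin{align}
&\partial_t\varphi=\Delta\mu&&\text{in }Q,\label{m1}\\
&\mu=-\Delta\varphi+\xi+\pi(\varphi)-f,\quad \xi\in\beta(\varphi)&&\text{in }Q,\label{m2}\\
&\partial_t\psi=\Delta_\Gamma\theta-\dn\mu,\quad \psi=\varphi|_\Gamma,\quad L\dn\mu=\theta-\mu&&\text{on }\Sigma,\label{m3}\\
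&\theta=\dn\varphi-\delta\Delta_\Gamma\psi+\xi_\Gamma+\pi_\Gamma(\psi)-f_\Gamma,\quad\xi_\Gamma\in\beta_\Gamma(\psi)&&\text{on }\Sigma,\label{m4}
\end{align}
with initial values $(\varphi_0,\psi_0)$. For $L=\infty$ the last condition in \eqref{m3} means $\dn\mu=0$. Here $\varphi$ is the phase function, and $\mu,\theta$ are the bulk and boundary chemical potentials. The free energy densities are $\hb+\widehat\pi$ and $\hb_\Gamma+\widehat\pi_\Gamma$, where $\beta=\partial\hb$ and $\beta_\Gamma=\partial\hb_\Gamma$ are maximal monotone graphs. The standard choices are
\begin{equation}\label{std}
\beta(r)=\ln\frac{1+r}{1-r},\qquad \beta=\partial I_{[-1,1]},\qquad \beta(r)=r^3,
\end{equation}
which correspond to the logarithmic, double-obstacle and quartic potentials.

The model with $0<L<\infty$ is due to Knopf, Lam, Liu and Metzger \cite{KLLM}. Its endpoints are the model of Goldstein, Miranville and Schimperna \cite{GMS} ($L=0$, chemical equilibrium at the wall) and that of Liu and Wu \cite{LW} ($L=\infty$, no exchange of mass). For $\delta=0$ the boundary equation is of forward--backward type.

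\subsection{An overview of earlier work}
The theory for non-smooth potentials rests on the domination condition
\begin{equation}\label{dom}
D(\beta_\Gamma)\subseteq D(\beta),\qquad |\beta^\circ|\le\varrho|\beta_\Gamma^\circ|+c_0\ \text{ on }D(\beta_\Gamma),
\end{equation}
where $\beta^\circ$ is the minimal section; see \cite{CC}. Under \eqref{dom} and for $\delta>0$, well-posedness was proved in \cite{CF15} for $L=0$, in \cite{CFW} for $L=\infty$, and by Lv and Wu \cite{LvWu} for $0<L<\infty$. The paper \cite{LvWu} is our starting point. Convective and hydrodynamic extensions are treated in \cite{KS,St}. Condition \eqref{dom} excludes, for instance, a logarithmic potential in the bulk with an obstacle on the wall.

The limit $\delta\to0$ was studied by Colli, Fukao and Scarpa \cite{CFS,CFS2} and in \cite{LvWu}. There the limit $\xi_\Gamma$ takes values in $(H^{1/2}(\Gamma))'$, and the inclusion in \eqref{m4} becomes a variational inequality. A pointwise boundary condition and the rate $O(\delta^{1/2})$ are obtained when the two graphs have the same growth.

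For the limits $L\to0,\infty$, square-root rates are known for regular potentials \cite{KLLM}. For non-smooth potentials, \cite{LvWu} proves convergence without a rate when $\delta>0$, and leaves the case of vanishing surface diffusion for future work. For a nonlocal variant, the rates $O(L^{1/2})$ and $O(L^{-1/4})$ are proved in \cite{LvWu2}.

Without \eqref{dom}, the closest work is that of Miranville and Zelik \cite{MZ}. They consider a singular bulk potential, a regular boundary potential, and a boundary condition of Allen--Cahn type with surface diffusion. They obtain tangential $H^2$ and full $W^{2,1}$ estimates, and show that the boundary condition may fail. An $L^1$ theory for stationary problems with two graphs and no surface diffusion is developed in \cite{BCS,AIMT}.

\subsection{Aim of the paper}
We prove the following.
\begin{itemize}
\item[(1)] \emph{Well-posedness without domination} (Theorem \ref{T1}). It suffices that $\overline{D(\beta_\Gamma)}\subseteq\overline{D(\beta)}$. For all $L\in[0,\infty]$ and $\delta\ge0$, equations \eqref{m2} and \eqref{m4} hold almost everywhere, with bounds uniform in both parameters.
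\item[(2)] \emph{$H^2$ regularity} (Theorem \ref{T2}). It holds for the three graphs \eqref{std} with any admissible $\beta_\Gamma$, and also under \eqref{dom}. The bulk $H^2$ bound persists at $\delta=0$.
\item[(3)] \emph{Convergence rates} (Theorems \ref{T3} and \ref{T4}). The solution is Lipschitz in $\delta$ for arbitrary graphs. It is Lipschitz in $L$ if $\partial_tf$ is square integrable, and in $1/L$ if the graphs are locally Lipschitz inside their domains.
\item[(4)] \emph{Sharpness} (Theorem \ref{T5}). The linear rates are attained. For general graphs the best exponent as $L\to\infty$ is $1/2$. The domain inclusion in (1) cannot be dropped, and $H^2$ regularity can fail for singularities of order $1/2$.
\end{itemize}
We do not know whether the linear rate as $L\to0$ survives without time regularity of $f$; in that case we prove $O(L^{1/2})$. We also work with smooth domains, whereas \cite{LvWu} allows $C^2$ domains.

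Several tools come from earlier work. The dual-space formulation follows \cite{CF15,KL,LvWu}. Tangential differentiation in the presence of monotone graphs goes back to Brezis \cite{Br72} and is used in \cite{MZ}. Our bound on $\dn\varphi$ uses a weighted form of Modica's inequality \cite{Mo}. Test functions that vanish on the pure phases were used in \cite{BE} to identify the mean chemical potential; in Section \ref{s53} we use a moving function of this kind to control the exchanged mass.

\medskip\noindent\textbf{Plan of the paper.}
Section \ref{s2} contains the setting and the statements. Well-posedness and regularity are proved in Section \ref{s3}. Sections \ref{s4} and \ref{s5} treat the dependence on $\delta$ and on $L$. The examples are in Section \ref{s6}, and quoted tools are collected in the Appendix.

\section{Main Results}\label{s2}
\subsection{Preliminaries}
We write $H=L^2(\Omega)$, $H_\Gamma=L^2(\Gamma)$, $V=H^1(\Omega)$ and
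\[
\cL^2=H\times H_\Gamma,\qquad \cH^1=V\times H^1(\Gamma),\qquad \cV^1=\{(z,z_\Gamma)\in\cH^1:z|_\Gamma=z_\Gamma\}.
\]
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $\cL^2$, and $\|\cdot\|_*$ is the norm of $(\cV^1)'$. A function $v\in V$ is identified with the pair $(v,v|_\Gamma)$. Other pairs are printed in bold, for example $\bm\mu=(\mu,\theta)$ and $\bm\pi(v)=(\pi(v),\pi_\Gamma(v|_\Gamma))$. We set
\[
[\bm z]=z|_\Gamma-z_\Gamma,\qquad M(\bm z)=\Big(\int_\Omega z,\int_\Gamma z_\Gamma\Big).
\]
Let $W_\delta=\cV^1$ for $\delta>0$ and $W_0=V$, with $\|v\|_\delta^2=\|v\|_V^2+\delta\|\nabla_\Gamma v\|_{H_\Gamma}^2$. Define
\[
a(\bm y,\bm z)=\int_\Omega\nabla y\cdot\nabla z+\int_\Gamma\nabla_\Gamma y_\Gamma\cdot\nabla_\Gamma z_\Gamma,\qquad
b_\delta(u,v)=\int_\Omega\nabla u\cdot\nabla v+\delta\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma v .
\]
If $\bm\alpha=(\alpha,\alpha_\Gamma)$ is the pair of mean values of $\bm z\in\cH^1$, Poincar\'e's inequality gives
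\begin{equation}\label{poin}
\|\bm z-\bm\alpha\|_{\cH^1}^2\le Ca(\bm z,\bm z).
\end{equation}

Put $\cH^1_0=\cV^1$ and $\cH^1_L=\cH^1$ for $L\in(0,\infty]$. On $\cH^1_L$ let
\[
a_L(\bm y,\bm z)=a(\bm y,\bm z)+\frac1L\int_\Gamma[\bm y][\bm z],
\]
where the last term is omitted for $L\in\{0,\infty\}$. The kernel $\cN_L$ of $a_L$ is spanned by $(1,1)$ if $L<\infty$, and by $(1,0),(0,1)$ if $L=\infty$. Let $\cX_L$ be the annihilator of $\cN_L$ in $(\cH^1_L)'$. For $\bm y\in\cX_L$, let $\fS^L\bm y\in\cH_L^1$ be the solution orthogonal to $\cN_L$ of $a_L(\fS^L\bm y,\cdot)=\bm y$. Then $\cX_L$ is a Hilbert space with $(\bm y,\bm z)_{L,*}=\langle\bm y,\fS^L\bm z\rangle$, and
\[
\|\bm y\|_{L,*}=\sup\{\langle\bm y,\bm z\rangle:\bm z\in\cH^1_L,\ a_L(\bm z,\bm z)\le1\}.
\]
Consequently
\begin{equation}\label{order}
\|\bm y\|_*\le\|\bm y\|_{L,*}\le\|\bm y\|_{\wt L,*}\qquad(L\le\wt L,\ \bm y\in\cX_{\wt L}).
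\end{equation}

Since $\|v\|_{H^{-1}(\Omega)}\le\|v\|_*$, Lemma \ref{A2}(a) and the trace inequality $\|v\|_{H_\Gamma}^2\le C\|v\|_H\|v\|_V$ give, for $v\in V$ and $\gamma>0$,
\begin{equation}\label{interp}
\|v\|_H\le C\|v\|_*^{1/2}\|v\|_V^{1/2},\quad \|v\|\le C\|v\|_*^{1/4}\|v\|_V^{3/4},\quad
\|v\|^2\le\gamma\|\nabla v\|_H^2+C_\gamma\|v\|_*^2 .
\end{equation}
Errors will be measured by
\[
\tn{e}_\delta^2=\sup_{0\le t\le T}\|e(t)\|_*^2+\int_0^T\|e(t)\|_\delta^2\,\mathrm dt .
\]

\subsection{Problem setting}
Let $I$ and $I_\Gamma$ be the closures of $D(\beta)$ and $D(\beta_\Gamma)$. Our standing assumptions are the following.
\begin{description}
\item[(A1)] $\hb,\hb_\Gamma:\R\to[0,\infty]$ are convex and lower semicontinuous, and vanish at $0$.
\item[(A2)] $I_\Gamma\subseteq I$.
\item[(A3)] $\pi=\widehat\pi'$ and $\pi_\Gamma=\widehat\pi_\Gamma'$ are Lipschitz continuous with constant $K$.
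\item[(A4)] $(f,f_\Gamma)\in L^2(0,T;\cV^1)$.
\item[(A5)] $(\varphi_0,\psi_0)\in\cV^1$, $\hb(\varphi_0)\in L^1(\Omega)$ and $\hb_\Gamma(\psi_0)\in L^1(\Gamma)$. The mean values of $\varphi_0$ and $\psi_0$ lie in $\operatorname{int}I$ and $\operatorname{int}I_\Gamma$, respectively.
\end{description}
Two further assumptions are used only for the linear rates in $L$ and $1/L$.
\begin{description}
\item[(A6)] $(f,f_\Gamma)\in H^1(0,T;\cL^2)$.
\item[(A7)] $\beta$ and $\beta_\Gamma$ are locally Lipschitz functions in $\operatorname{int}I$ and $\operatorname{int}I_\Gamma$, respectively.
\end{description}
The graphs \eqref{std} satisfy (A7). The convex part of the energy is
\[
J_\delta(v)=\frac12b_\delta(v,v)+\int_\Omega\hb(v)+\int_\Gamma\hb_\Gamma(v)\quad(v\in W_\delta),
\]
extended by $+\infty$ to $\cL^2$. The full energy is $E_\delta(v)=J_\delta(v)+\int_\Omega\widehat\pi(v)+\int_\Gamma\widehat\pi_\Gamma(v)$.

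\begin{remark}\rm
A function of finite energy has its trace in $I$. Adding the indicator function of $I$ to $\hb_\Gamma$ therefore leaves $E_\delta$ unchanged, and it enforces (A2). In this sense (A2) is only a normalization of the boundary potential.
\end{remark}

We fix an arbitrary $\delta_*>0$ and let $\delta\in[0,\delta_*]$. Constants $C,c>0$ may depend on $\Omega$, $T$, $\delta_*$ and the data, but \emph{never on $L$ or $\delta$}.

\subsection{Statement of results}
\subsubsection{Well-posedness and regularity}
\begin{definition}\label{def}\rm
A \emph{weak solution} of $(S_{L,\delta})$ is a triplet $(\varphi,\bm\mu,\bm\xi)$ with
\begin{gather*}
\varphi\in L^\infty(0,T;W_\delta)\cap L^2(0,T;W^{2,1}(\Omega)),\qquad \varphi-\varphi_0\in H^1(0,T;\cX_L),\\
\psi=\varphi|_\Gamma\in L^2(0,T;H^{3/2}(\Gamma)),\qquad \delta\psi\in L^2(0,T;H^2(\Gamma)),\qquad\dn\varphi\in L^2(\Sigma),\\
\bm\mu\in L^2(0,T;\cH^1_L),\qquad \bm\xi\in L^2(0,T;L^1(\Omega)\times H_\Gamma),
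\end{gather*}
such that $\varphi(0)=\varphi_0$, the relations \eqref{m2} and \eqref{m4} hold almost everywhere, and
\begin{equation}\label{wf}
\langle\partial_t\varphi,\bm z\rangle+a_L(\bm\mu,\bm z)=0\qquad\forall\,\bm z\in\cH^1_L,\ \text{a.e. in }(0,T).
\end{equation}
It is \emph{regular} if also $\varphi\in L^2(0,T;H^2(\Omega))$ and $\xi\in L^2(Q)$.
\end{definition}
For $L,\delta\in(0,\infty)$, the regular weak solutions are exactly the weak solutions of \cite[Definition 2.1]{LvWu}. By \eqref{interp}, $\varphi\in C([0,T];\cL^2)$.

\begin{theorem}[Existence and uniqueness]\label{T1}
Assume {\rm(A1)--(A5)}. For every $L\in[0,\infty]$ and $\delta\in[0,\delta_*]$, problem $(S_{L,\delta})$ has a weak solution satisfying
\begin{align}
&\sup_t\|\varphi\|_\delta^2+\int_0^T\Big(\|\partial_t\varphi\|_{L,*}^2+\|\bm\mu\|_{\cH^1}^2+\|\varphi\|_{W^{2,1}(\Omega)}^2+\|\nabla\varphi\|_{L^3(\Omega)}^2+\|\xi\|_{L^1(\Omega)}^2\notag\\
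&\qquad+\|\psi\|_{H^{3/2}(\Gamma)}^2+\delta\|\psi\|_{H^2(\Gamma)}^2+\|\dn\varphi\|_{H_\Gamma}^2+\|\xi_\Gamma\|_{H_\Gamma}^2\Big)\mathrm dt\le C.\label{unif}
\end{align}
All weak solutions have the same phase function, which we denote by $\varphi^{L,\delta}$.
\end{theorem}
For $\delta=0$ the proof uses only $\varphi_0\in V$ in place of $\varphi_0\in\cV^1$.

\begin{theorem}[$H^2$ regularity]\label{T2}
Assume {\rm(A1)--(A5)} and one of the following conditions.
\begin{description}
\item[(R1)] $D(\beta_\Gamma)\subseteq D(\beta)$ and $|\beta^\circ(r)|\le C(1+|r|^3+|\beta_\Gamma^\circ(r)|)$ on $D(\beta_\Gamma)$.
\item[(R2)] $I=[-1,1]$, and there is $p\in[0,1/2)$ such that, whenever $|r|<1$ and $r'$ lies between $0$ and $r$,
\[
1+|\beta^\circ(r)|\le C\Big(\frac{1-|r'|}{1-|r|}\Big)^p\big(1+|\beta^\circ(r')|\big).
\]
\end{description}
Then the solution of Theorem \ref{T1} is regular, and $\|\varphi\|_{L^2(0,T;H^2(\Omega))}+\|\xi\|_{L^2(Q)}\le C$.
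\end{theorem}
Condition (R1) contains \eqref{dom}, and it holds for $\beta(r)=r^3$ with every $\beta_\Gamma$. Condition (R2) does not involve $\beta_\Gamma$. It holds for the logarithmic and obstacle graphs, and for $\beta(r)=r(1-r^2)^{-p}$ with $0<p<1/2$.

\subsubsection{Dependence on the surface diffusion}
\begin{theorem}\label{T3}
Assume {\rm(A1)--(A5)}. For all $L\in[0,\infty]$ and $\delta,\wt\delta\in[0,\delta_*]$,
\[
\tn{\varphi^{L,\delta}-\varphi^{L,\wt\delta}}_\delta\le C|\delta-\wt\delta|.
\]
\end{theorem}

\subsubsection{Dependence on the kinetic rate}
\begin{theorem}\label{T4}
Assume {\rm(A1)--(A5)}. Let $0\le L<\wt L\le\infty$, $\delta\in[0,\delta_*]$ and $e=\varphi^{L,\delta}-\varphi^{\wt L,\delta}$.
\begin{itemize}
\item[\rm(i)] $\tn e_\delta\le C\min\{\wt L^{1/2}-L^{1/2},\ L^{-1/2}-\wt L^{-1/2}\}$.
\item[\rm(ii)] Under {\rm(A6)}, $\tn e_\delta\le C(\wt L-L)$.
\item[\rm(iii)] Under {\rm(A7)}, $\tn e_\delta\le C(1/L-1/\wt L)$.
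\end{itemize}
\end{theorem}
Use (ii) on $[0,1]$, use (iii) on $[1,\infty]$, and add Theorem \ref{T3}. This gives the following statement, in which $L/(1+L)=1$ for $L=\infty$.
\begin{corollary}
Under {\rm(A1)--(A7)}, for all $(L,\delta),(\wt L,\wt\delta)\in[0,\infty]\times[0,\delta_*]$,
\[
\tn{\varphi^{L,\delta}-\varphi^{\wt L,\wt\delta}}_\delta\le C\Big(|\delta-\wt\delta|+\Big|\frac L{1+L}-\frac{\wt L}{1+\wt L}\Big|\Big).
\]
\end{corollary}

\subsubsection{Sharpness}
\begin{theorem}\label{T5}
Let $\Omega$ be the unit ball in $\R^3$.
\begin{itemize}
\item[\rm(a)] Each of the following quantities has a positive lower limit for some data satisfying {\rm(A1)--(A7)}, the other parameter being fixed arbitrarily:
\begin{gather*}
\delta^{-1}\tn{\varphi^{L,\delta}-\varphi^{L,0}}_0\ \ (\delta\to0),\qquad
L^{-1}\tn{\varphi^{L,\delta}-\varphi^{0,\delta}}_\delta\ \ (L\to0),\\
L\,\tn{\varphi^{L,\delta}-\varphi^{\infty,\delta}}_\delta\ \ (L\to\infty).
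\end{gather*}
\item[\rm(b)] For every $\alpha>1/2$ and every $\delta$, there are data satisfying {\rm(A1)--(A6)} and \eqref{dom} such that $L^\alpha\|\varphi^{L,\delta}-\varphi^{\infty,\delta}\|_{L^2(0,T;V)}\to\infty$ as $L\to\infty$.
\item[\rm(c)] Let $\beta(r)=r(1-r^2)^{-p}$ with $1/2\le p<1$, and $\beta_\Gamma=\partial I_{[-1,1]}$. For every $(L,\delta)$ there are data satisfying {\rm(A1)--(A7)} for which no regular weak solution exists. With the same data and $\beta_\Gamma=0$, which violates only {\rm(A2)}, no weak solution exists.
\end{itemize}
\end{theorem}

\section{Well-posedness for unrelated potentials}\label{s3}
The main work is a regularity result for the subdifferential of $J_\delta$. The evolution problem is then solved as a gradient flow.

\subsection{The stationary problem}
Near $\Gamma$ we use the coordinates $x=y-s\mathbf n(y)$ with $y\in\Gamma$. Let $U_r=\{0<s<r\}$, and fix $\ell>0$ such that these coordinates are smooth on $\overline U_{2\ell}$.

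\begin{proposition}\label{P1}
Assume {\rm(A1)}, {\rm(A2)} and $\operatorname{int}I_\Gamma\neq\emptyset$. Let $\bm h\in\partial J_\delta(u)$ with $h_\Gamma\in H^{1/2}(\Gamma)$, and put $N=1+\|h\|_H+\|h_\Gamma\|_{H^{1/2}(\Gamma)}+\|u\|_V$. Then $u\in W^{2,1}(\Omega)\cap H^2_{\rm loc}(\Omega)$, and with $\psi=u|_\Gamma$,
\begin{equation}\label{stat}
\xi:=h+\Delta u\in\beta(u)\ \text{ a.e. in }\Omega,\qquad
\xi_\Gamma:=h_\Gamma-\dn u+\delta\Delta_\Gamma\psi\in\beta_\Gamma(\psi)\ \text{ a.e. on }\Gamma.
\end{equation}
Moreover,
\begin{align}
&\|u\|_{W^{2,1}(\Omega)}+\|\nabla u\|_{L^3(\Omega)}+\|\psi\|_{H^{3/2}(\Gamma)}+\delta^{1/2}\|\psi\|_{H^2(\Gamma)}+\|\dn u\|_{H_\Gamma}+\|\xi_\Gamma\|_{H_\Gamma}\le CN,\label{statest}\\
&\|u\|_{H^2(\Omega\setminus\overline U_{\ell/2})}\le CN,\qquad -\partial_s^2u+\xi=k\ \text{ in }U_\ell,\quad\|k\|_{L^2(U_\ell)}\le CN.\label{oneD}
\end{align}
\end{proposition}

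\begin{proof}
\emph{Step 1. Approximation.}
Let $\beta_\ve,\beta_{\Gamma,\ve}$ be the Yosida approximations, with primitives $\hb_\ve\uparrow\hb$ and $\hb_{\Gamma,\ve}\uparrow\hb_\Gamma$. Let $J^\ve$ be $J_{\delta_\ve}$ with these potentials. We choose $\delta_\ve\in(0,\delta_*]$ and $v_\ve\in\cV^1$ such that $\delta_\ve\to\delta$, $v_\ve\to u$ in $V$, and $J^\ve(v_\ve)\le J_\delta(u)+\ve$. For $\delta>0$ take $\delta_\ve=\delta$ and $v_\ve=u$. For $\delta=0$ note that the regularized potential terms are continuous on $V$; choose first a smooth $v_\ve$ close to $u$, and then $\delta_\ve$ small.

Let $\bm g_\ve$ be smooth pairs converging to $\bm g=\bm h+u$ in $H\times H^{1/2}(\Gamma)$, with norms at most $CN$. Let $u_\ve$ minimize $J^\ve(v)+\frac12\|v\|^2-(\bm g_\ve,v)$. With $\bm h_\ve=\bm g_\ve-u_\ve$,
\begin{equation}\label{EL}
b_{\delta_\ve}(u_\ve,z)+\int_\Omega\beta_\ve(u_\ve)z+\int_\Gamma\beta_{\Gamma,\ve}(u_\ve)z=(\bm h_\ve,z)\qquad\forall z\in\cV^1 .
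\end{equation}
Taking $z=u_\ve$ and using $\hb_\ve(r)\le r\beta_\ve(r)$, we get
\begin{equation}\label{basic}
\|u_\ve\|_{\delta_\ve}^2+\int_\Omega\hb_\ve(u_\ve)+\int_\Gamma\hb_{\Gamma,\ve}(u_\ve)+\|\bm h_\ve\|_{H\times H^{1/2}(\Gamma)}^2\le CN^2.
\end{equation}
Compare $u_\ve$ with $v_\ve$, and use lower semicontinuity and monotone convergence. Every weak limit of $u_\ve$ in $V$ then minimizes $J_\delta+\frac12\|\cdot\|^2-(\bm g,\cdot)$. The only minimizer is $u$, so $u_\ve\rightharpoonup u$ in $V$.

We have $\Delta u_\ve\in V$, hence $\dn u_\ve\in H^{-1/2}(\Gamma)$. Apply elliptic regularity alternately on $\Gamma$ and for the Dirichlet problem in $\Omega$. This shows in turn that $u_\ve$ belongs to $H^{3/2}(\Gamma)$, $H^2(\Omega)$, $H^{5/2}(\Gamma)$, $H^3(\Omega)$ and $H^3(\Gamma)$.

\emph{Step 2. Tangential derivatives.}
Let $Y$ be a smooth vector field on $\overline\Omega$ tangent to $\Gamma$, viewed as a derivation. Put $w=Yu_\ve$ and take $z=-Yw\in\cV^1$ in \eqref{EL}. Integration by parts along $Y$ produces no boundary terms, so
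\begin{align*}
-\int_\Omega\nabla u_\ve\cdot\nabla(Yw)&\ge\|\nabla w\|_H^2-C\|\nabla u_\ve\|_H\|\nabla w\|_H,\\
-\int_\Omega\beta_\ve(u_\ve)Yw&=\int_\Omega\beta_\ve'(u_\ve)w^2-\int_\Omega\hb_\ve(u_\ve)\operatorname{div}(Y\operatorname{div}Y)\ge-CN^2 .
\end{align*}
The same two computations hold on the closed manifold $\Gamma$. Since $Y$ maps $H^{1/2}(\Gamma)$ into $H^{-1/2}(\Gamma)$, we also have $|(\bm h_\ve,Yw)|\le CN\|w\|_V$. Hence
\begin{equation}\label{tang}
\|Yu_\ve\|_{\delta_\ve}\le CN.
\end{equation}
Choose finitely many fields $Y_i$ that span the tangent spaces of the surfaces $\{s=\text{const}\}$ in $\overline U_\ell$, and span $\R^d$ in $\Omega\setminus U_{\ell/2}$. The function $R_\ve=|\nabla u_\ve|+\sum_i|\nabla Y_iu_\ve|$ satisfies $\|R_\ve\|_H\le CN$, and
\begin{equation}\label{hess}
|\nabla^2u_\ve|\le CR_\ve\ \text{ in }\Omega\setminus U_{\ell/2},\qquad
|\nabla^2u_\ve-\partial_s^2u_\ve\,\mathbf n\otimes\mathbf n|\le CR_\ve\ \text{ in }U_\ell .
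\end{equation}
In particular $|\Delta u_\ve-\partial_s^2u_\ve|\le CR_\ve$ in $U_\ell$, and the equation gives
\begin{equation}\label{hess2}
|\nabla^2u_\ve|\le C\big(|\beta_\ve(u_\ve)|+|h_\ve|+R_\ve\big)\quad\text{in }\Omega.
\end{equation}

\emph{Step 3. The normal direction.}
Testing \eqref{EL} with Lipschitz approximations of $\operatorname{sign}u_\ve$ gives $\|\beta_\ve(u_\ve)\|_{L^1(\Omega)}\le CN$. Next, let
\[
G(r)=\operatorname{sign}(r)\big(2\hb_\ve(r)\big)^{1/2}.
\]
This function is nondecreasing, and it is Lipschitz because $\ve\beta_\ve^2\le2\hb_\ve$. Since $GG'=\beta_\ve$,
\[
G'(u_\ve)|\nabla u_\ve|^2+\beta_\ve(u_\ve)G(u_\ve)=G'(u_\ve)\big(|\nabla u_\ve|^2+G(u_\ve)^2\big)\ge2|\beta_\ve(u_\ve)||\nabla u_\ve|=|\nabla(G(u_\ve)^2)|.
\]
Take $z=G(u_\ve)$ in \eqref{EL}. The boundary terms on the left are nonnegative, whatever $\beta_\Gamma$ is. Put $Z=\|\nabla(G(u_\ve)^2)\|_{L^1(\Omega)}$. By \eqref{basic} and the trace theorem in $W^{1,1}(\Omega)$,
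\[
Z\le CN\big(\|G(u_\ve)\|_H+\|G(u_\ve)\|_{H_\Gamma}\big)\le CN(N^2+Z)^{1/2}.
\]
Thus $Z\le CN^2$, and \eqref{hess2} yields
\begin{equation}\label{W21}
\int_\Omega|\nabla^2u_\ve|\le CN,\qquad\int_\Omega|\nabla^2u_\ve||\nabla u_\ve|\le CN^2.
\end{equation}

\emph{Step 4. The limit in the bulk.}
By \eqref{tang}, applied to compactly supported fields, $u_\ve\to u$ weakly in $H^2_{\rm loc}$ and strongly in $H^1_{\rm loc}$. Hence $\beta_\ve(u_\ve)\rightharpoonup h+\Delta u$ in $L^2_{\rm loc}$, and maximal monotonicity gives $\xi\in\beta(u)$. The bounds \eqref{tang} and \eqref{W21} pass to $u$ by lower semicontinuity, the latter first on compact subsets. The bound \eqref{tang} for $u$ gives the estimates for $\psi$ in \eqref{statest}. Together with \eqref{hess} for $u$, it also gives \eqref{oneD}.

By \eqref{W21}, $|\nabla u|^2$ has norm at most $CN^2$ in $W^{1,1}(\Omega)\subset L^{3/2}(\Omega)$. Integration along the normal segments shows that
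\begin{equation}\label{maxf}
\int_\Gamma\sup_{0<s<\ell}\big(|u|^2+|\nabla u|^2\big)\le CN^2.
\end{equation}
This bounds $\dn u$ in $H_\Gamma$, and then $\xi_\Gamma$ by its definition. So \eqref{statest} holds.

\emph{Step 5. The boundary inclusion.}
Let $b\in\operatorname{int}I_\Gamma$. Then $\hb(b)<\infty$ by (A2). For smooth $\chi_\Gamma:\Gamma\to[0,1]$ and $0<r<\ell$, put $\chi=\chi_\Gamma(y)(1-s/r)_+$. Insert $u+\tau\chi(b-u)$ into the subgradient inequality, use the convexity of the potentials, divide by $\tau$ and let $\tau\downarrow0$:
\[
(\bm h,\chi(b-u))\le b_\delta(u,\chi(b-u))+\int_\Omega\chi\big(\hb(b)-\hb(u)\big)+\int_\Gamma\chi_\Gamma\big(\hb_\Gamma(b)-\hb_\Gamma(\psi)\big).
\]
Let $r\to0$. All bulk integrals tend to zero except the one in which $(1-s/r)_+$ is differentiated. By \eqref{maxf} and dominated convergence, that one tends to $\int_\Gamma\chi_\Gamma(b-\psi)\dn u$. Since $\chi_\Gamma$ is arbitrary,
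\[
\xi_\Gamma(b-\psi)\le\hb_\Gamma(b)-\hb_\Gamma(\psi)\quad\text{a.e. on }\Gamma .
\]
Outside one null set this holds for a countable dense set of $b\in\operatorname{int}I_\Gamma$. By convexity and lower semicontinuity it then holds for all $b\in\R$. Thus $\xi_\Gamma\in\beta_\Gamma(\psi)$.
\end{proof}

\subsection{Second normal derivatives}
By \eqref{oneD}, only a one-dimensional question remains.

\begin{lemma}\label{L1d}
Assume {\rm(R2)}. Let $u\in W^{2,1}(0,\ell)\cap H^2_{\rm loc}(0,\ell)$ satisfy $-u''+\xi=k\in L^2(0,\ell)$ with $\xi\in\beta(u)$ a.e. Then
\[
\int_0^{\ell/2}|\beta^\circ(u)|^2\le C\big(1+\|k\|_{L^2}^2\big).
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $u_+$. Put $v=1-u_+\in[0,1]$ and $A=\|k\|_{L^2}+(2/\ell)^{3/2}$. Let $\omega(r)=1+\beta^\circ(1-r)$ for $0<r\le1$, and $\omega(0)=\omega(0+)$. By monotonicity and (R2),
\begin{equation}\label{omega}
\omega(r)\le C\max\{1,r'/r\}^p\omega(r'),\qquad 0\le\hb(1)-\hb(1-r)\le Cr\omega(r)\qquad(0<r,r'\le1).
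\end{equation}
Kato's inequality gives $v''\le|k|$. Hence, on any interval $[x_0,x_1]$, the value $v(x)$ lies below the chord by at most $(x-x_0)A(x_1-x_0)^{1/2}$. Apply this on $[0,x]$ and on $[s,2x-s]$, and use $v\ge0$:
\begin{equation}\label{conc}
v(s)\ge\frac sx\big(v(x)-Ax^{3/2}\big),\qquad v(s)\le2v(x)+4Ax^{3/2}\qquad(0<s<x\le\ell/2).
\end{equation}

We claim that
\begin{equation}\label{outer}
0<x\le\ell/2\ \text{ and }\ v(x)\le2Ax^{3/2}\quad\Longrightarrow\quad\int_{x/2}^{\ell/2}\omega(v)^2\le CA^2.
\end{equation}
Indeed, $v\le8Ax^{3/2}$ on $(0,x)$ by \eqref{conc}. Let $\chi$ be the fourth power of a standard cutoff that is compactly supported in $(x/4,\ell)$ and equals $1$ on $[x/2,\ell/2]$. Then $|\chi''|\le Cx^{-2}\chi^{1/2}$ on $(x/4,x/2)$ and $|\chi''|\le C$ on $(\ell/2,\ell)$. Test the equation with $\chi\beta_\ve(u_+)$, drop the nonnegative term containing $\beta_\ve'$, and let $\ve\to0$. Since $\int\chi''=0$,
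\[
\int\chi\beta^\circ(u_+)^2\le\int\chi|k|\beta^\circ(u_+)+\int\chi''\big(\hb(u_+)-\hb(1)\big).
\]
By \eqref{omega}, the last integral is at most
\[
C+CAx^{-1/2}\int_{x/4}^{x/2}\chi^{1/2}\omega(v)\le C+CA\|\chi^{1/2}\omega(v)\|_{L^2}.
\]
Young's inequality proves \eqref{outer}.

If $v(x)<2Ax^{3/2}$ for all $x\in(0,\ell/2]$, let $x\to0$ in \eqref{outer}. Otherwise, since this strict inequality holds at $\ell/2$, there is $x$ with $v(x)=2Ax^{3/2}$. For $s,s'\in(0,x)$, \eqref{conc} then gives $v(s)\ge Asx^{1/2}\ge sv(s')/(8x)$. Hence $\omega(v(s))\le C(x/s)^p\omega(v(s'))$. Square this, integrate in $s$ using $2p<1$, and average over $s'\in(x/2,x)$:
\[
\int_0^x\omega(v)^2\le C\int_{x/2}^x\omega(v)^2 .
\]
Now \eqref{outer} completes the proof.
\end{proof}

\begin{proposition}\label{P2}
In Proposition \ref{P1}, $\|u\|_{H^2(\Omega)}+\|\xi\|_H\le CN$ if {\rm(R2)} holds. If instead $\beta^\circ(\psi)\in H_\Gamma$, the same bound holds with $N+\|\beta^\circ(\psi)\|_{H_\Gamma}$ in place of $N$.
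\end{proposition}
\begin{proof}
The graph $\beta$ is multivalued at countably many points at most. On their preimage $\Delta u=0$ a.e., so $\xi=h$ there. Elsewhere $\xi=\beta^\circ(u)$. Since also $\|u\|_{H^2(\Omega)}\le C(\|\Delta u\|_H+\|\psi\|_{H^{3/2}(\Gamma)})$, it suffices to bound $\|\beta^\circ(u)\|_H$.

Under (R2), apply Lemma \ref{L1d} on almost every normal segment and use \eqref{oneD}. In the second case, let $z$ be the truncation of $\beta_\ve(u)$ at height $n$. Green's formula (Lemma \ref{A2}(c)) gives
\[
\|z\|_H^2\le\int_\Omega\xi z\le\int_\Omega hz+\int_\Gamma z\,\dn u\le N\|z\|_H+CN\|\beta^\circ(\psi)\|_{H_\Gamma}.
\]
Let $\ve\to0$ and $n\to\infty$, and use Fatou's lemma.
\end{proof}

\subsection{Existence and uniform estimates}
\textbf{Proof of Theorem \ref{T1}: existence.}
\emph{Step 1. The gradient flow.}
For $w\in\cX_L\cap W_\delta$ put $\Phi(w)=E_\delta(\varphi_0+w)+\frac\lambda2\|w\|_{L,*}^2$, and put $\Phi=+\infty$ elsewhere on $\cX_L$. By (A3), \eqref{order} and \eqref{interp}, there is $\lambda$ independent of $L$ and $\delta$ such that $\Phi$ is convex and
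\[
\Phi(w)+C\ge c\big(J_\delta(\varphi_0+w)+\|w\|_\delta^2+\|w\|_{L,*}^2\big).
\]
Since $W_\delta$ embeds compactly in $\cL^2$, $\Phi$ is lower semicontinuous. Let $F=a_L(f,\cdot)\in\cX_L$. Since $[f]=0$, we have $\|F\|_{L,*}^2=a(f,f)$.

Lemma \ref{A1} gives $w\in H^1(0,T;\cX_L)$ with $w'+\partial\Phi(w)-\lambda w\ni F$ and $w(0)=0$. Put $\varphi=\varphi_0+w$. The chain rule reads $\ddt\Phi(w)+\|w'\|_{L,*}^2=(F+\lambda w,w')_{L,*}$, that is,
\begin{equation}\label{energy}
\ddt E_\delta(\varphi)+\|\partial_t\varphi\|_{L,*}^2=\langle\partial_t\varphi,f\rangle .
\end{equation}
Gronwall's lemma, applied to $\Phi(w)+C$, yields
\begin{equation}\label{enest}
\sup_t\big(\|\varphi\|_\delta^2+J_\delta(\varphi)\big)+\int_0^T\|\partial_t\varphi\|_{L,*}^2\le C.
\end{equation}
Put $\bm h_0=f-\fS^L\partial_t\varphi-\bm\pi(\varphi)$. Differentiating the smooth part of $\Phi$ along segments, we see that for a.e.\ $t$, $\varphi(t)$ minimizes $J_\delta-(\bm h_0(t),\cdot)$ among all $v$ with $v-\varphi_0\perp\cN_L$.

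\emph{Step 2. The chemical potentials.}
There is $r_0>0$ with the following property: each point within distance $2r_0$ of $M(\varphi_0)$ equals $M(v)$ for a smooth \emph{comparison function} $v$ with $J_{\delta_*}(v)+\|v\|\le C$. To obtain mean values $(m,m_\Gamma)$, take
\[
v=m_\Gamma+(m-m_\Gamma)\zeta/\bar\zeta ,
\]
where $\zeta\in C_c^\infty(\Omega;[0,1])$ is fixed and has mean value $\bar\zeta$ close to $1$. By (A2) and (A5), the values of $v$ stay in a compact subset of $\operatorname{int}I$, and its trace stays in a compact subset of $\operatorname{int}I_\Gamma$.

Consider the infimum of $J_\delta-(\bm h_0,\cdot)$ as a function of the prescribed projection onto $\cN_L$. This function is convex, finite at the projection of $\varphi_0$, and less than $+\infty$ nearby. So it has a subgradient $\bm c(t)\in\cN_L$ there, which means $\bm h_0+\bm c\in\partial J_\delta(\varphi)$. By separability of the graph of $J_\delta$, the admissible $\bm c$ are described by countably many inequalities that are measurable in $t$. Thus $\bm c$ can be chosen measurably. The pair $\bm\mu=\bm c-\fS^L\partial_t\varphi$ satisfies \eqref{wf}, and
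\begin{equation}\label{sub}
a_L(\bm\mu,\bm\mu)=\|\partial_t\varphi\|_{L,*}^2,\qquad\bm h:=\bm\mu-\bm\pi(\varphi)+f\in\partial J_\delta(\varphi).
\end{equation}

Let $\bm\alpha=(\alpha,\alpha_\Gamma)$ be the mean values of $\bm\mu$, and put $\Theta=1+\|f\|+\|\partial_t\varphi\|_{L,*}$. By \eqref{sub}, \eqref{poin} and \eqref{enest}, every comparison function satisfies
\begin{equation}\label{mult}
\bm\alpha\cdot\big(M(v)-M(\varphi(t))\big)\le C\Theta(t).
\end{equation}
Testing \eqref{wf} with $(1,0)$ and $(0,1)$ gives $|M(\varphi(t))-M(\varphi_0)|\le CL^{-1/2}$. This is at most $r_0$ for $L\ge L_1$, say, and then \eqref{mult} implies $|\bm\alpha|\le C\Theta$.

For $L\le L_1$, \eqref{poin} and \eqref{sub} give $|\alpha-\alpha_\Gamma|\le C\Theta$. The total mass $(\varphi,1)$ is conserved, so \eqref{mult} becomes $\alpha\,(v-\varphi_0,1)\le C\Theta$. Choosing $(v-\varphi_0,1)=\pm r_0$ gives $|\bm\alpha|\le C\Theta$ again. Hence $\|\bm\mu\|_{L^2(0,T;\cH^1)}\le C$ in all cases.

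\emph{Step 3. Spatial regularity.}
The pair $\bm h$ in \eqref{sub} is now bounded in $L^2(0,T;H\times H^{1/2}(\Gamma))$. Apply Proposition \ref{P1} for a.e.\ $t$, with $\|N\|_{L^2(0,T)}\le C$. This gives \eqref{m2}, \eqref{m4} and \eqref{unif}. Measurability in the stronger norms is automatic, because the spaces involved are separable.\hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{T2}.}
Under (R2), square the bound of Proposition \ref{P2} and integrate in time. Under (R1), $|\beta^\circ(\psi)|\le C(1+|\psi|^3+|\xi_\Gamma|)$. By the Sobolev embeddings on $\Gamma$ and \eqref{unif},
\[
\int_\Sigma|\psi|^6\le\int_0^T\|\psi\|_{L^4(\Gamma)}^4\|\psi\|_{L^\infty(\Gamma)}^2\le C\sup_t\|\varphi\|_V^4\int_0^T\|\psi\|_{H^{3/2}(\Gamma)}^2\le C .
\]
So $\beta^\circ(\psi)$ is bounded in $L^2(\Sigma)$, and Proposition \ref{P2} applies.\hfill$\square$

\subsection{Uniqueness and regularity in time}
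Take two weak solutions with parameters $(L,\delta)$, $(\wt L,\wt\delta)$ and sources $f$, $\wt f$. Put $e=\varphi-\wt\varphi$ and $\bm\nu=\bm\mu-\wt{\bm\mu}$. For bounded $z\in\cV^1$ and a.e.\ $t$, Green's formula gives
\begin{align}
(\bm\nu+f-\wt f,z)={}&b_\delta(e,z)+(\delta-\wt\delta)\int_\Gamma\nabla_\Gamma\wt\psi\cdot\nabla_\Gamma z\notag\\
&+\int_\Omega(\xi-\wt\xi)z+\int_\Gamma(\xi_\Gamma-\wt\xi_\Gamma)z+(\bm\pi(\varphi)-\bm\pi(\wt\varphi),z).\label{diff}
\end{align}
Let $z$ be the truncation of $e$ at height $n$. The two terms containing $\xi$ and $\xi_\Gamma$ are nonnegative. Letting $n\to\infty$ and using \eqref{interp}, we get
\begin{equation}\label{mono}
(\bm\nu+f-\wt f,e)\ge\frac12\|e\|_\delta^2-C\|e\|_*^2+(\delta-\wt\delta)\int_\Gamma\nabla_\Gamma\wt\psi\cdot\nabla_\Gamma e .
\end{equation}
If $L=\wt L$ and $e(0)\in\cX_L$, testing \eqref{wf} with $\fS^Le$ gives
\begin{equation}\label{same}
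\frac12\ddt\|e\|_{L,*}^2+(\bm\nu,e)=0.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{T1}: uniqueness.}
For equal data and parameters, \eqref{mono}, \eqref{same} and Gronwall's lemma give $e=0$.\hfill$\square$

\begin{lemma}\label{Lt}
Under {\rm(A1)--(A6)}, $\int_0^Tt\|\partial_t\varphi^{L,\delta}\|_V^2\,\mathrm dt\le C$.
\end{lemma}
\begin{proof}
Apply \eqref{mono} and \eqref{same} to $e(t)=\varphi(t+\tau)-\varphi(t)$:
\[
\ddt\|e\|_{L,*}^2+\frac12\|e\|_V^2\le C\|e\|_{L,*}^2+C\|f(t+\tau)-f(t)\|^2 .
\]
Multiply by $t$ and integrate. By \eqref{enest} and (A6), $\int_0^{T-\tau}t\|e\|_V^2\le C\tau^2$. Divide by $\tau^2$ and let $\tau\to0$.
\end{proof}

\section{The limit of vanishing surface diffusion}\label{s4}
\textbf{Proof of Theorem \ref{T3}.}
Let $e=\varphi^{L,\delta}-\varphi^{L,\wt\delta}$. The last integral in \eqref{mono} can be estimated with only the bulk norm of $e$:
\[
\Big|\int_\Gamma\nabla_\Gamma\wt\psi\cdot\nabla_\Gamma e\Big|\le\|\Delta_\Gamma\wt\psi\|_{H^{-1/2}(\Gamma)}\|e\|_{H^{1/2}(\Gamma)}\le C\|\wt\psi\|_{H^{3/2}(\Gamma)}\|e\|_V .
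\]
Thus \eqref{mono}, \eqref{same} and Young's inequality give
\[
\ddt\|e\|_{L,*}^2+\frac12\|e\|_\delta^2\le C\|e\|_{L,*}^2+C|\delta-\wt\delta|^2\|\wt\psi\|_{H^{3/2}(\Gamma)}^2 .
\]
The theorem follows from \eqref{unif} and Gronwall's lemma.\hfill$\square$

\section{The limits with respect to the kinetic rate}\label{s5}
In this section $0\le L<\wt L\le\infty$. We compare the solutions of Theorem \ref{T1} for $(L,\delta)$ and $(\wt L,\delta)$, keeping the notation $e,\bm\nu$. By \eqref{order}, $e\in H^1(0,T;\cX_L)$. By \eqref{mono},
\begin{equation}\label{coer}
(\bm\nu,e)\ge\frac12\|e\|_\delta^2-C\|e\|_*^2 .
\end{equation}

\subsection{The flux and the error equation}
For $\bm y\in\cL^2\cap\cX_L$ define $j_L(\bm y)=-[\fS^L\bm y]/L$ if $0<L<\infty$. For $L=0$, the pair $\fS^0\bm y=(u,u|_\Gamma)$ solves $-\Delta u=y$ and $-\Delta_\Gamma u+\dn u=y_\Gamma$. It lies in $H^2(\Omega)\times H^2(\Gamma)$ by the bootstrap in Step 1 of Proposition \ref{P1} (see also \cite[Theorem 3.3]{KL}). We set $j_0(\bm y)=\dn u$. In both cases,
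\begin{equation}\label{flux}
a(\fS^L\bm y,\bm z)=(\bm y,\bm z)+\int_\Gamma j_L(\bm y)[\bm z]\quad\forall\bm z\in\cH^1,\qquad[\fS^L\bm y]=-Lj_L(\bm y).
\end{equation}

\begin{lemma}\label{Lflux}
For $0\le L<\infty$ and $y\in V\cap\cX_L$,
\[
\|j_L(y)\|_{H_\Gamma}\le C\|y\|_{0,*}^{3/4}\|y\|_V^{1/4}\le C\|y\|_V,\qquad L^{1/2}\|j_L(y)\|_{H_\Gamma}\le\|y\|_{L,*}.
\]
\end{lemma}
\begin{proof}
The last inequality follows from the definition of $a_L$. Put $\bm w=\fS^Ly-\fS^0y$. By \eqref{flux},
\[
0\le a(\bm w,\bm w)=-L\int_\Gamma\big(j_L(y)-j_0(y)\big)j_L(y).
\]
Hence $\|j_L(y)\|_{H_\Gamma}\le\|j_0(y)\|_{H_\Gamma}$. Rellich's inequality (Lemma \ref{A2}(d)) gives
\[
\|j_0(y)\|_{H_\Gamma}^2\le C\|y\|_{0,*}\big(\|y\|_{0,*}+\|y\|_H\big).
\]
It remains to use \eqref{interp} and $\|y\|_*\le\|y\|_{0,*}\le C\|y\|_V$.
\end{proof}

Test \eqref{wf} for both solutions with $\fS^L\bm y$ and use \eqref{flux}. We find $(\partial_t\varphi,\bm y)_{L,*}=-(\bm\mu,\bm y)$ and
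\[
(\partial_t\wt\varphi,\bm y)_{L,*}=-(\wt{\bm\mu},\bm y)-\int_\Gamma[\wt{\bm\mu}]j_L(\bm y)+\frac L{\wt L}\int_\Gamma[\wt{\bm\mu}]j_L(\bm y).
\]
Subtracting gives the error equation
\begin{equation}\label{err}
(\partial_te,\bm y)_{L,*}+(\bm\nu,\bm y)=\mathcal R(\bm y):=\Big(1-\frac L{\wt L}\Big)\int_\Gamma[\wt{\bm\mu}]j_L(\bm y)\qquad\forall\bm y\in\cL^2\cap\cX_L .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{T4}(i).}
By \eqref{unif} and \eqref{sub}, $\|[\wt{\bm\mu}]\|_{L^2(\Sigma)}\le C\min\{1,\wt L^{1/2}\}$. Take $\bm y=e$ in \eqref{err}. Use \eqref{coer}, and estimate $j_L(e)$ either by $C\|e\|_V$ or by $L^{-1/2}\|e\|_{L,*}$. Young's inequality and Gronwall's lemma give
\[
\tn e_\delta\le C(1-L/\wt L)\min\{\wt L^{1/2},L^{-1/2}\}.
\]
Since $1-L/\wt L\le2\big(1-(L/\wt L)^{1/2}\big)$, this proves (i).\hfill$\square$

\subsection{The linear rate as $L\to0$}
\textbf{Proof of Theorem \ref{T4}(ii).}
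We may assume $\wt L<\infty$. By Lemma \ref{Lt}, $\partial_t\wt\varphi\in V$ for a.e.\ $t$, and \eqref{wf} gives $[\wt{\bm\mu}]=\wt Lj_{\wt L}(\partial_t\wt\varphi)$. Lemma \ref{Lflux} and \eqref{order} therefore yield
\[
|\mathcal R(e)|\le C(\wt L-L)\,g(t)\,\|e\|_{L,*}^{3/4}\|e\|_V^{1/4},\qquad g=\|\partial_t\wt\varphi\|_{\wt L,*}^{3/4}\|\partial_t\wt\varphi\|_V^{1/4}.
\]
By \eqref{unif} and Lemma \ref{Lt}, $t^{1/8}g$ is bounded in $L^2(0,T)$. Hence
\[
\|g\|_{L^{8/7}(0,T)}\le\|t^{-1/8}\|_{L^{8/3}(0,T)}\|t^{1/8}g\|_{L^2(0,T)}\le C.
\]
Put $Z^2=\sup_t\|e\|_{L,*}^2+\int_0^T\|e\|_\delta^2$. By \eqref{err}, \eqref{coer}, Gronwall's lemma and H\"older's inequality,
\[
Z^2\le C\int_0^T|\mathcal R(e)|\le C(\wt L-L)\|g\|_{L^{8/7}(0,T)}\sup_t\|e\|_{L,*}^{3/4}\,\|e\|_{L^2(0,T;V)}^{1/4}\le C(\wt L-L)Z .
\]
Since $\tn e_\delta\le Z$, this proves (ii).\hfill$\square$

\subsection{The linear rate as $L\to\infty$}\label{s53}
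For large $L$, the norm $\|\cdot\|_{L,*}$ gives the weight $L^{1/2}$ to the mass exchanged between $\Omega$ and $\Gamma$. This causes the loss in (i). We isolate that mass by means of a function on whose support both graphs are Lipschitz.

\begin{lemma}\label{Lrho}
Assume {\rm(A1)--(A5)} and {\rm(A7)}. There is $L_0\ge1$ such that, for $L_0\le L<\wt L\le\infty$, one can find $\rho\in W^{1,1}(0,T;(\cH^1)')$ with $M(\rho(t))=(1,-1)$ and
\[
\sup_t\|\rho\|\le C,\qquad\int_0^T\|\partial_t\rho\|_{L,*}\le C,\qquad|(\bm\nu,\rho)|\le C\|e\|_\delta\ \text{ a.e. in }(0,T).
\]
\end{lemma}
\begin{proof}
\emph{Step 1. Cutoffs.}
All the states $\varphi^{\infty,\delta}(t)$ belong to the set
\[
\mathcal K=\{v\in V:\|v\|_V\le C,\ v\in I\text{ a.e.},\ v|_\Gamma\in I_\Gamma\text{ a.e.},\ M(v)=M(\varphi_0)\},
\]
which is compact in $\cL^2$. Each $v\in\mathcal K$ takes values in $\operatorname{int}I$ on a set of positive measure. Otherwise $v$ would take only endpoint values. It would then be constant by Lemma \ref{A2}(b), contradicting (A5). For the same reason, $v|_\Gamma\in\operatorname{int}I_\Gamma$ on a set of positive measure in $\Gamma$.

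Let $\eta=\operatorname{dist}(\cdot,\Gamma)$. Take smooth cutoffs increasing to $1$ on $\operatorname{int}I$ and on $\operatorname{int}I_\Gamma$. By compactness of $\mathcal K$, we find nonnegative $g\in C_c^\infty(\operatorname{int}I)$, $g_\Gamma\in C_c^\infty(\operatorname{int}I_\Gamma)$ and $\kappa>0$ with
\[
\int_\Omega\eta g(v)^2\ge2\kappa,\qquad\int_\Gamma g_\Gamma(v)^2\ge2\kappa\qquad\forall v\in\mathcal K .
\]
By part (i), \eqref{unif} and \eqref{interp}, $\sup_t\|\varphi^{L,\delta}-\varphi^{\infty,\delta}\|\le CL^{-1/8}$. Put
\[
\rho_1=\eta\,g(\varphi)g(\wt\varphi),\qquad\rho_2=g_\Gamma(\varphi)g_\Gamma(\wt\varphi).
\]
For $L_0$ large, $M(\rho_1)=(m_{11},0)$ and $M(\rho_2)=(m_{21},m_{22})$ with $m_{11},m_{22}\ge\kappa$. Then
\[
\rho=\frac{1+m_{21}/m_{22}}{m_{11}}\,\rho_1-\frac1{m_{22}}\,\rho_2
\]
satisfies $M(\rho)=(1,-1)$. It is uniformly bounded, both pointwise and in the norm $\|\cdot\|_\delta$.

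\emph{Step 2. The bound for $(\bm\nu,\rho)$.}
Where $\rho\ne0$ in $\Omega$, both $\varphi$ and $\wt\varphi$ lie in a fixed compact subset of $\operatorname{int}I$. Where $\rho\ne0$ on $\Gamma$, both traces lie in $\operatorname{supp}g_\Gamma$. By (A7), $|\xi-\wt\xi|\le C|e|$ and $|\xi_\Gamma-\wt\xi_\Gamma|\le C|e|$ on these sets. Thus \eqref{diff} with $z=\rho$ gives $|(\bm\nu,\rho)|\le C\|e\|_\delta$.

\emph{Step 3. The time derivative.}
Put $P(v)=1+\|\nabla v\|_{L^3(\Omega)}+\|\nabla_\Gamma v\|_{L^3(\Gamma)}$. Since $H^1\subset L^6$ in $\Omega$ and on $\Gamma$, multiplication by a bounded function $v$ acts on $\cH^1$, and hence on its dual, with norm at most $C(\|v\|_{L^\infty}+P(v))$. If $\varphi$ and $\wt\varphi$ are smooth in time, the chain rule therefore gives
\[
\|\partial_t\rho_i\|_{(\cH^1)'}\le C\big(P(\varphi)+P(\wt\varphi)\big)\big(\|\partial_t\varphi\|_{(\cH^1)'}+\|\partial_t\wt\varphi\|_{(\cH^1)'}\big).
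\]
Both factors are bounded in $L^2(0,T)$ by \eqref{unif}. Here we use $H^{3/2}(\Gamma)\subset W^{1,3}(\Gamma)$, and $\|\cdot\|_{(\cH^1)'}\le C\|\cdot\|_{L,*}$ for $L\ge1$.

In general we mollify $\varphi$ and $\wt\varphi$ in time. The right-hand side then converges in $L^1$, and $\rho_i(t)$ converges in $\cL^2$. So $\rho_i$ is absolutely continuous with values in $(\cH^1)'$, and the inequality persists. It follows that the $m_{ij}$ are bounded in $W^{1,1}(0,T)$, and that $\rho$ is bounded in $W^{1,1}(0,T;(\cH^1)')$. Finally, $\partial_t\rho$ annihilates $\cN_\infty$. Hence \eqref{order} and \eqref{poin} give $\|\partial_t\rho\|_{L,*}\le C\|\partial_t\rho\|_{(\cH^1)'}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T4}(iii).}
We may assume $L>0$. Put $\sigma=1/L-1/\wt L$. If $L\le L_0$, then $L^{-1/2}-\wt L^{-1/2}\le L_0^{1/2}\sigma$, and (i) applies. So let $L\ge L_0$. By \eqref{flux},
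\[
\mathcal R(\bm y)=-\sigma\int_\Gamma[\wt{\bm\mu}][\fS^L\bm y].
\]
Pairing $\rho$ with $(1,0)$ shows that $\|\rho\|_{L,*}^2\ge L/|\Gamma|\ge c$. Decompose
\[
e=\bm z+\vartheta\rho,\qquad\vartheta=\frac{(e,\rho)_{L,*}}{\|\rho\|_{L,*}^2},\qquad(\bm z,\rho)_{L,*}=0 .
\]
Both $\vartheta$ and $\bm z$ are absolutely continuous in time, and both vanish at $t=0$.

We first estimate $\mathcal R$ on the two components. Since $\|[\fS^L\rho]\|_{H_\Gamma}\le L^{1/2}\|\rho\|_{L,*}\le C\|\rho\|_{L,*}^2$,
\[
|\mathcal R(\rho)|\le C\sigma\|[\wt{\bm\mu}]\|_{H_\Gamma}\|\rho\|_{L,*}^2 .
\]
Let $\bm\alpha$ be the mean values of $\bm w=\fS^L\bm z$. From $(\bm w,\rho)=0$ and $M(\rho)=(1,-1)$ we get $\alpha-\alpha_\Gamma=-(\bm w-\bm\alpha,\rho)$. By \eqref{poin}, $\|[\bm w]\|_{H_\Gamma}\le C\|\bm z\|_{L,*}$, with no factor $L^{1/2}$. Thus
\[
|\mathcal R(\bm z)|\le C\sigma\|[\wt{\bm\mu}]\|_{H_\Gamma}\|\bm z\|_{L,*}.
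\]

Now take $\bm y=\bm z$ and $\bm y=\rho$ in \eqref{err}, and use $(\partial_t\bm z,\rho)_{L,*}=-(\bm z,\partial_t\rho)_{L,*}$:
\begin{align*}
\frac12\ddt\|\bm z\|_{L,*}^2+(\bm\nu,e)&=\vartheta(\bm\nu,\rho)-\vartheta(\partial_t\rho,\bm z)_{L,*}+\mathcal R(\bm z),\\
\vartheta'\|\rho\|_{L,*}^2&=(\bm z-\vartheta\rho,\partial_t\rho)_{L,*}-(\bm\nu,\rho)+\mathcal R(\rho).
\end{align*}
By Lemma \ref{Lrho}, the second identity gives
\[
|\vartheta'|\le C\|\partial_t\rho\|_{L,*}\big(\|\bm z\|_{L,*}+|\vartheta|\big)+C\|e\|_\delta+C\sigma\|[\wt{\bm\mu}]\|_{H_\Gamma}.
\]
Put $Z=\|\bm z\|_{L,*}^2+\vartheta^2$. Then $\|e\|_*^2\le CZ$, because $\|\rho\|_*\le C$. Combining the first identity with the bound for $\vartheta'$, \eqref{coer} and Young's inequality, we arrive at
\[
Z'+\frac12\|e\|_\delta^2\le C\big(1+\|\partial_t\rho\|_{L,*}\big)Z+C\sigma^2\|[\wt{\bm\mu}]\|_{H_\Gamma}^2 .
\]
Gronwall's lemma, Lemma \ref{Lrho} and \eqref{unif} give $\tn e_\delta\le C\sigma$.\hfill$\square$

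\section{Sharpness of the results}\label{s6}
This section proves Theorem \ref{T5}. Throughout, $\Omega$ is the unit ball in $\R^3$.

\subsection{The linear rates}
\emph{The limit $\delta\to0$.}
Let the potentials and $f$ vanish, and let $\varphi_0$ be smooth with nonconstant trace. Choose a smooth $y$ with $M(y)=0$ and $\int_\Gamma\psi_0\Delta_\Gamma y\ne0$. Put $e=\varphi^{L,\delta}-\varphi^{L,0}$. Test \eqref{wf} with $\fS^Ly$, use $(\bm\mu,y)=b_\delta(\varphi,y)$, and subtract the identity for $\delta=0$:
\[
\delta\int_0^t\!\!\int_\Gamma\psi^{L,\delta}\Delta_\Gamma y=(e(t),\fS^Ly)+\int_0^t\!\!\int_\Omega\nabla e\cdot\nabla y .
\]
The right-hand side has $L^1(0,T)$ norm at most $C\|e\|_{L^2(0,T;V)}$. The left-hand side, divided by $\delta$, converges uniformly to a function whose derivative at $t=0$ is nonzero. Hence $\|e\|_{L^2(0,T;V)}\ge c\delta$ for small $\delta$.

\medskip\noindent\emph{A family of examples.}
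For $\kappa\in\{0,1\}$, $q\in(0,1]$ and $\Lambda>0$, take
\[
\hb(r)=\kappa|r|,\quad\hb_\Gamma=0,\quad\pi=-\kappa,\quad\pi_\Gamma=\Lambda-\kappa,\quad f=-\kappa|x|^q,\quad\varphi_0=0 .
\]
These data satisfy (A1)--(A6) and \eqref{dom}, and also (A7) if $\kappa=0$. For $L=\infty$, a solution is $\varphi=0$, $\bm\mu=(0,\Lambda)$, $\xi=\kappa(1-|x|^q)$.

For $L<\infty$ write $\varphi^L=\varphi^{L,\delta}$ and $m(t)=\int_\Omega\varphi^L=-\int_\Gamma\psi^L$. Put $\widehat{\bm\mu}=(\mu,\theta-\Lambda)$ and
\[
\cF(v)=\frac12b_\delta(v,v)+\kappa\int_\Omega\big(|v|-v+|x|^qv\big)\ \ge\ \frac12b_\delta(v,v)+\kappa\int_\Omega|x|^q|v| .
\]
By \eqref{sub} and \eqref{energy}, $\widehat{\bm\mu}\in\partial\cF(\varphi^L)$ and
\begin{equation}\label{exen}
\cF(\varphi^L(t))+\int_0^t\|\partial_t\varphi^L\|_{L,*}^2=\Lambda m(t).
\end{equation}

\noindent\emph{The limit $L\to\infty$.}
We have $|m'|\le(|\Gamma|/L)^{1/2}\|\partial_t\varphi^L\|_{L,*}$. So both sides of \eqref{exen} lie in $[0,\Lambda^2|\Gamma|T/L]$.

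Test \eqref{m2} and \eqref{m4} with $1$ and with a fixed function in $C_c^\infty(\Omega)$ of integral one. Since $|\xi|\le1$, this and \eqref{poin} bound both mean values of $\widehat{\bm\mu}$, and we obtain
\[
\Big|\int_\Gamma[\widehat{\bm\mu}]\Big|\le C_0\big(1+\|\nabla\varphi^L\|_H+\|\partial_t\varphi^L\|_{L,*}\big)
\]
with $C_0$ independent of $\Lambda$. Fix $\Lambda=(C_0+2)/|\Gamma|$. By \eqref{wf}, $Lm'=\Lambda|\Gamma|-\int_\Gamma[\widehat{\bm\mu}]$. Hence $Lm(t)\ge2t-CL^{-1/2}$. For large $L$ we conclude that
\begin{equation}\label{mass}
0\le m\le\frac CL,\qquad\int_0^Tm\ge\frac cL,\qquad\int_0^T\|\partial_t\varphi^L\|_{L,*}^2\le\frac CL .
\end{equation}
With $\kappa=0$, this proves the third assertion of (a).

\medskip\noindent\emph{The limit $L\to0$.}
Let $\kappa=0$, and write $m^L$ for $m$. Choose a smooth $w$ with $w=0$, $\dn w=1$ and $\Delta w=-1$ on $\Gamma$, and put $y=-\Delta w$. Then
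\[
a_L(\bm\mu,w)=(\bm\mu,y)+\int_\Gamma[\bm\mu]=b_\delta(\varphi^L,y)+\Lambda|\Gamma|-L(m^L)' .
\]
Integrate \eqref{wf} with $\bm z=w$ over $(0,T)$, and subtract the same identity for $L=0$. With $e=\varphi^L-\varphi^0$,
\[
Lm^L(T)=(e(T),w)+\int_0^Tb_\delta(e,y)\le C\tn e_\delta .
\]
By Theorem \ref{T4}(i) and \eqref{interp}, $m^L(T)\to m^0(T)$. If $m^0(T)=0$, then \eqref{exen} forces $\varphi^0\equiv0$. This gives $\bm\mu=(0,\Lambda)\notin\cV^1$, which is impossible for $L=0$. So $m^0(T)>0$, and (a) is proved.

\subsection{The exponent $1/2$ for general graphs}
We prove (b). It suffices to treat $1/2<\alpha\le7/10$. Take $\kappa=1$ and $q=5(\alpha-1/2)$ in the family above. Suppose that $\|\varphi^L\|_{L^2(0,T;V)}\le CL^{-\alpha}$ along a sequence $L\to\infty$. We shall show that the transferred mass concentrates near the origin, at the scale $r=L^{-1/(5+q)}$.

Fix a nonnegative $\zeta\in C_c^\infty(\Omega)$ with integral one, and put
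\[
v=m(t)\Big\{(1+k_r)r^{-3}\zeta(x/r)-\frac1{|\Gamma|}\Big(1-\frac{1-|x|}r\Big)_+\Big\}.
\]
Here $k_r=O(r)$ is chosen so that $M(v)=(m,-m)=M(\varphi^L)$. The trace of $v$ is constant. The positive part of $v$ is supported in $\{|x|<r\}$, and its negative part has bulk integral $O(mr)$. By \eqref{mass},
\[
\cF(v)\le C(m^2r^{-5}+mr^q+mr)\le CL^{-1}r^q,\qquad\|v\|\le CL^{-1}r^{-3/2}\le CL^{-7/10}.
\]
Since $M(\varphi^L-v)=0$, the subgradient inequality and \eqref{poin} give
\[
\cF(\varphi^L)\le\cF(v)+C\|\partial_t\varphi^L\|_{L,*}\|\varphi^L-v\|.
\]
Integrate in time, and use \eqref{mass} and $q/(5+q)\le\alpha-1/2$:
\[
\int_Q|x|^q|\varphi^L|\le CL^{-1}r^q+CL^{-1/2-\alpha}\le CL^{-1}r^q .
\]
Therefore the integral of $|\varphi^L|$ over $\{|x|>Rr\}\times(0,T)$ is at most $CR^{-q}/L$. For a large fixed $R$, \eqref{mass} and the embedding $V\subset L^6(\Omega)$ yield
\[
\frac c{2L}\le\int_0^T\!\!\int_{|x|<Rr}|\varphi^L|\le Cr^{5/2}\|\varphi^L\|_{L^2(0,T;V)}\le Cr^{5/2}L^{-\alpha}.
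\]
This forces $\alpha-\frac12\le\frac q{2(5+q)}<\frac12(\alpha-\frac12)$, a contradiction. Since $\varphi^{\infty,\delta}=0$, (b) follows.

\subsection{Failure of regularity and of existence}
We prove (c). Take $\pi=\pi_\Gamma=0$ and $f=\Lambda x_1$ with $\Lambda\ge1$. Let $u$ be the minimizer of $J_\delta-(f,\cdot)$. It is unique by strict convexity, so it is odd in $x_1$ and both of its mean values vanish. By Proposition \ref{P1}, $\varphi_0=u$ satisfies (A5), and $\varphi\equiv u$, $\bm\mu=0$ gives a weak solution for every $L$.

Since $|u|\le1$ and $J_\delta(u)\le(f,u)$, we have $\|u\|_V^2\le C\Lambda$, and so $N\le C\Lambda$. Along the normal segments, \eqref{oneD} gives
\[
\partial_s\Big(\frac12|\partial_su|^2-\hb(u)\Big)=-k\,\partial_su .
\]
The function $\hb$ is bounded on $[-1,1]$ because $p<1$. Integrating from $0$ to $s$, averaging in $s$ and integrating over $\Gamma$, we obtain
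\[
\|\dn u\|_{H_\Gamma}^2\le C\big(1+\|\nabla u\|_H^2+N\|\nabla u\|_H\big)\le C\Lambda^{3/2}.
\]
Suppose that for some constant $\theta$,
\begin{equation}\label{false}
\theta+\Lambda x_1=\dn u-\delta\Delta_\Gamma\psi\quad\text{on }\Gamma .
\end{equation}
Testing with $x_1$ gives $\Lambda\le C\Lambda^{3/4}+C$. We fix $\Lambda$ so large that this fails.

Then \eqref{stat} shows that $\xi_\Gamma\not\equiv0$, so $|\psi|=1$ on a set of positive measure. On almost every normal segment issuing from this set, \eqref{maxf} gives $1-|u|\le C(y)s$. Hence $|\beta(u)|\ge c(y)s^{-p}$ for small $s$. Since $p\ge1/2$, $\beta(u)\notin L^2(\Omega)$. The phase function is unique, so no regular weak solution exists.

Finally, a weak solution for $\beta_\Gamma=0$ has $|\psi|\le1$. It is therefore also a weak solution for $\beta_\Gamma=\partial I_{[-1,1]}$, with $\xi_\Gamma=0$. Uniqueness gives $\varphi\equiv u$, and \eqref{wf} shows that $\theta(t)$ is constant on $\Gamma$. Then \eqref{m4} reduces to \eqref{false}, which is impossible. The proof of Theorem \ref{T5} is complete.\hfill$\square$

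\appendix
\section{Appendix}
The first lemma combines Theorem 3.6, Lemma 3.3 and Proposition 3.12 of \cite{Br73}.
\begin{lemma}\label{A1}
Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space $X$. Let $\lambda\in\R$, $F\in L^2(0,T;X)$ and $\Phi(w_0)<\infty$. Then the problem $w'+\partial\Phi(w)-\lambda w\ni F$, $w(0)=w_0$, has a unique solution $w\in H^1(0,T;X)$. The function $\Phi(w)$ is absolutely continuous, with derivative $(F+\lambda w-w',w')_X$.
\end{lemma}

\begin{lemma}\label{A2}
\begin{itemize}
\item[\rm(a)] $\|v\|_H^2\le C\|v\|_{H^{-1}(\Omega)}\|v\|_V$ for $v\in V$, where $H^{-1}(\Omega)=(H^1_0(\Omega))'$.
\item[\rm(b)] A function in $H^1(\Omega)$ or $H^{1/2}(\Gamma)$ that takes at most two values is constant.
\item[\rm(c)] If $u\in V\cap W^{2,1}(\Omega)$ and $z\in V\cap L^\infty(\Omega)$, then $\int_\Omega(\nabla u\cdot\nabla z+z\Delta u)=\int_\Gamma z\,\dn u$.
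\item[\rm(d)] For $u\in H^2(\Omega)$, $\|\dn u\|_{H_\Gamma}^2\le\|\nabla_\Gamma u\|_{H_\Gamma}^2+C\|\nabla u\|_H(\|\nabla u\|_H+\|\Delta u\|_H)$.
\end{itemize}
\end{lemma}
Part (a) follows from $[H^1(\Omega),H^{-1}(\Omega)]_{1/2}=L^2(\Omega)$; see \cite[Chapter 1, Section 12]{LM}. Part (b) is \cite[Theorem B.1]{BBM}, applied in charts, together with the connectedness of $\Omega$ and $\Gamma$. For (c), approximate $z$ in $V$ by uniformly bounded smooth functions that converge a.e.\ in $\Omega$ and on $\Gamma$. For (d), multiply $\Delta u$ by $Y\cdot\nabla u$, where $Y$ is a smooth extension of $\mathbf n$, and integrate by parts.

\begin{thebibliography}{99}
\bibitem{AIMT} F. Andreu, N. Igbida, J. M. Maz\'on, J. Toledo, Obstacle problems for degenerate elliptic equations with nonhomogeneous nonlinear boundary conditions, Math. Models Methods Appl. Sci. 18 (2008), 1869--1893.
\bibitem{BCS} Ph. B\'enilan, M. G. Crandall, P. Sacks, Some $L^1$ existence and dependence results for semilinear elliptic equations under nonlinear boundary conditions, Appl. Math. Optim. 17 (1988), 203--224.
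\bibitem{BE} J. F. Blowey, C. M. Elliott, The Cahn--Hilliard gradient theory for phase separation with non-smooth free energy, Part I, European J. Appl. Math. 2 (1991), 233--280.
\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, Lifting in Sobolev spaces, J. Anal. Math. 80 (2000), 37--86.
\bibitem{Br72} H. Brezis, Probl\`emes unilat\'eraux, J. Math. Pures Appl. 51 (1972), 1--168.
\bibitem{Br73} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.
\bibitem{CC} L. Calatroni, P. Colli, Global solution to the Allen--Cahn equation with singular potentials and dynamic boundary conditions, Nonlinear Anal. 79 (2013), 12--27.
\bibitem{CF15} P. Colli, T. Fukao, Equation and dynamic boundary condition of Cahn--Hilliard type with singular potentials, Nonlinear Anal. 127 (2015), 413--433.
\bibitem{CFS} P. Colli, T. Fukao, L. Scarpa, The Cahn--Hilliard equation with forward-backward dynamic boundary condition via vanishing viscosity, SIAM J. Math. Anal. 54 (2022); arXiv:2106.01010.
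\bibitem{CFS2} P. Colli, T. Fukao, L. Scarpa, A Cahn--Hilliard system with forward-backward dynamic boundary condition and non-smooth potentials, J. Evol. Equ. 22 (2022); arXiv:2208.00664.
\bibitem{CFW} P. Colli, T. Fukao, H. Wu, On a transmission problem for equation and dynamic boundary condition of Cahn--Hilliard type with nonsmooth potentials, Math. Nachr. 293 (2020), 2051--2081.
\bibitem{GMS} G. R. Goldstein, A. Miranville, G. Schimperna, A Cahn--Hilliard model in a domain with non-permeable walls, Physica D 240 (2011), 754--766.
\bibitem{KLLM} P. Knopf, K. F. Lam, C. Liu, S. Metzger, Phase-field dynamics with transfer of materials: the Cahn--Hilliard equation with reaction rate dependent dynamic boundary conditions, ESAIM Math. Model. Numer. Anal. 55 (2021), 229--282.
\bibitem{KL} P. Knopf, C. Liu, On second-order and fourth-order elliptic systems consisting of bulk and surface PDEs: well-posedness, regularity theory and eigenvalue problems, Interfaces Free Bound. 23 (2021), 507--533.
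\bibitem{KS} P. Knopf, J. Stange, Strong well-posedness and separation properties for a bulk-surface convective Cahn--Hilliard system with singular potentials, J. Differential Equations (2025).
\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications I, Springer, 1972.
\bibitem{LW} C. Liu, H. Wu, An energetic variational approach for the Cahn--Hilliard equation with dynamic boundary condition: model derivation and mathematical analysis, Arch. Ration. Mech. Anal. 233 (2019), 167--247.
\bibitem{LvWu} M. Lv, H. Wu, On the Cahn--Hilliard equation with kinetic rate dependent dynamic boundary conditions and non-smooth potentials: well-posedness and asymptotic limits, arXiv:2402.04965.
\bibitem{LvWu2} M. Lv, H. Wu, On the nonlocal Cahn--Hilliard equation with nonlocal dynamic boundary condition and singular potential: well-posedness, regularity and asymptotic limits, arXiv:2410.15924.
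\bibitem{MZ} A. Miranville, S. Zelik, The Cahn--Hilliard equation with singular potentials and dynamic boundary conditions, Discrete Contin. Dyn. Syst. 28 (2010), 275--310.
\bibitem{Mo} L. Modica, Gradient theory of phase transitions with boundary contact energy, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987), 487--512.
\bibitem{St} J. Stange, On a bulk-surface Navier--Stokes--Cahn--Hilliard model: existence of weak solutions and asymptotic limits, arXiv:2608.24647.
\end{thebibliography}

\end{document}
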